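\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.08in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Lg}{\mathcal L}
\newcommand{\heading}[1]{\par\smallskip\noindent\textbf{#1}\enspace}
\title{Tight Bounds for Sorting by Noisy Swaps of Any Range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
We study sorting by repeated compare-exchanges of a random pair at distance at most $r$, when each comparison errs with probability $p<1/2$. For fixed $p$, we show that the expected total dislocation settles at $\Theta(nr)$ after $\Theta(n^2/r)$ steps, answering open questions of Gaven\v{c}iak, Geissmann, and Lengler. We also determine the stationary dislocation and the stationary numbers of inversions and weighted inversions, up to absolute constants, for all $n$, $r$, and $p$.
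\end{abstract}

\section{Introduction}
Swap sorting is a local search method for ordering an array~\cite{stw,ggl}. It picks two positions at random, compares their keys, and exchanges the keys if they appear to be out of order. The largest distance allowed between the two positions is the \emph{range} $r$. With range $1$ only neighbors are compared, and with range $n-1$ any pair may be. If each comparison is wrong with probability $p$, the array never stays sorted, and its law approaches a stationary distribution $\pi$. A long range carries keys to their places quickly, but it also lets one wrong answer throw a key far away.

How well sorted does the array become, and how long does this take? Gaven\v{c}iak, Geissmann, and Lengler~\cite{ggl} studied these questions for three measures of disorder of a permutation $A$. They are the total dislocation, the number of inversions, and the weighted number of inversions,
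\[
 D(A)\triangleq\sum_i|A_i-i|,\qquad
 I(A)\triangleq\#\{i<j:A_i>A_j\},\qquad
 W(A)\triangleq\sum_{i<j}(A_i-A_j)_+ .
\]
For every range they proved that $\E_\pi D$ and $\E_\pi I$ are $\Omega(prn)$ and that $\E_\pi W=\Omega(pr^2n)$. They posed the tightness of these bounds as an open problem.

Their upper bounds cover the two extreme ranges. For adjacent swaps the bounds match when $p$ stays below a constant smaller than $1/3$. For arbitrary swaps they are $O(p^{1/3}n^2)$ for $D$ and $I$, and $O(p^{1/2}n^3)$ for $W$. The convergence time was determined only for $r=1$, although experiments pointed to $n^2/r$ for larger ranges. One difficulty is that longer swaps make the chain nonreversible, and no formula for $\pi$ is available.

Our first result gives the stationary disorder for all values of the parameters.

\begin{theorem}\label{thm:main}
Let $1\le r<n$ and $0<p<1/2$, and put $\ell\triangleq\min\{n,\,r/(1-2p)\}$. Then
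\[
 \E_\pi D,\ \E_\pi I=\Theta\bigl(n\ell\min\{\sqrt p,\,pr\}\bigr),\qquad
 \E_\pi W=\Theta\bigl(pn\ell^2\log(2\min\{r,\,1/p\})\bigr).
\]
All implied constants are absolute.
\end{theorem}

For fixed $p$ we have $\ell=\Theta(r)$, so the lower bounds of~\cite{ggl} are tight.

\begin{corollary}\label{cor:fixed}
Fix $0<p<1/2$. Uniformly in $1\le r<n$, the means $\E_\pi D$ and $\E_\pi I$ are $\Theta(nr)$, and $\E_\pi W=\Theta(nr^2)$. With $\pi$-probability at least $1-1/n$, every key is within $O(r\log n)$ positions of its place.
\end{corollary}

When $p\to0$ and $r\to\infty$, none of the three earlier lower bounds is tight. For example, for arbitrary swaps and $p\ge n^{-2}$, Theorem~\ref{thm:main} gives $\E_\pi I=\Theta(\sqrt p\,n^2)$ and $\E_\pi W=\Theta(p\log(1/p)\,n^3)$.

We next turn to speed. Write $A^{(t)}$ for the array after $t$ steps. As in~\cite{ggl}, the \emph{convergence time} $T_f(\varepsilon)$ of a measure $f$ is the least $t$ such that $\E f(A^{(t)})<(1+\varepsilon)\E_\pi f$ for every initial array. The \emph{mixing time} $T_{\rm mix}$ is the least $t$ at which the law of $A^{(t)}$ is within total variation distance $1/4$ of $\pi$ for every initial array.

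\begin{theorem}[Convergence and mixing]\label{thm:time}
Fix $0<p<1/2$ and a sufficiently small $\varepsilon>0$. As $n\to\infty$, the following hold uniformly in $1\le r<n$.
\begin{itemize}[leftmargin=2.5em,topsep=4pt,itemsep=3pt]
\item[(i)] $T_f(\varepsilon)=\Theta(n^2/r)$ for each $f\in\{D,I,W\}$.
\item[(ii)] $T_{\rm mix}=O(n^2/r+nr\log n)$. If $r\le\sqrt{n/\log n}$, then $T_{\rm mix}=\Theta(n^2/r)$.
\end{itemize}
\end{theorem}

For arbitrary swaps, part (i) gives convergence in $\Theta(n)$ steps, where the experiments of~\cite{ggl} suggested a bound of $O(n\log n)$. We do not determine the mixing time for ranges much larger than $\sqrt{n/\log n}$.

\subsection{The Swap Process}
The array $A$ is a permutation of $\{1,\ldots,n\}$. One step consists of two independent choices.
\begin{enumerate}[topsep=4pt,itemsep=3pt]
\item \textbf{Random pair.} Select $(i,j)$ uniformly among the pairs of positions with $1\le j-i\le r$.
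\item \textbf{Noisy comparison.} Put the two keys in increasing order with probability $1-p$, and in decreasing order with probability $p$.
\end{enumerate}
Range $n$, which denotes arbitrary swaps in~\cite{ggl}, gives the same process as range $n-1$. The chain is irreducible and aperiodic. The number $N$ of available pairs satisfies $rn/2\le N\le rn$. We write $b\triangleq1-2p$ for the bias and
\[
 \Lg f(A)\triangleq N\,\E\bigl[f(A^{(1)})-f(A)\mid A^{(0)}=A\bigr]
\]
for the rescaled drift of a function $f$. In these units, each available pair is exchanged at rate $1-p$ if it is inverted and at rate $p$ otherwise. Stationarity gives $\E_\pi\Lg f=0$ for every $f$.

\subsection{Technical Overview}
We fix a rank threshold and replace small keys by zeros and large keys by ones. Both $D$ and $W$ are sums over thresholds, so it is enough to analyze this binary string.

\heading{Height and potential.}
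At each cut $y$ of the string, let $G(y)$ count the ones to its left and the zeros to its right. The sorted string has $G(y)=|y|$. The area between these two curves is twice the number of inversions, but its drift need not be negative when it is large. For example, a single distant one gives a large area and only $r$ inverted pairs within range. We use instead
\[
 V\triangleq\sum_y\bigl(e^{\lambda G(y)}-e^{\lambda|y|}\bigr),\qquad \lambda=\Theta(b/r).
\]

\heading{Progress from a random swap.}
Summation by parts shows that unbiased swaps contract $V$ wherever the string is locally constant. The error comes from nearby pairs with different bits. We route each short pair of this kind through a third position, so that the error is charged to pairs at distance $\Omega(r)$ (Lemma~\ref{lem:routing}). Exchanging such a pair changes $V$ enough for the bias to pay the charge. The outcome is the drift bound $\Lg V\le\Theta(b^2r)\,(48/\lambda-V)$ of Lemma~\ref{lem:drift}, which gives the upper bounds when $p$ is bounded away from $0$.

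\heading{Rare errors.}
In equilibrium, ones cross each cut equally often in the two directions. This limits the mean number of inverted pairs within range across a cut to $pr^2$. The potential shows that few misplaced bits lie far from the threshold, and the remaining ones are all within range of each other. If $m$ misplaced bits lie beyond a cut at distance $y=O(r)$, the balance is therefore $m(m+y)\approx pr^2$. Setting $y=0$ explains the square root in Theorem~\ref{thm:main}, and summing over $y$ explains the logarithm.

\heading{Convergence.}
After $O(n^2/r)$ steps, most misplaced bits lie within $O(r)$ of the threshold. We run two copies with the same random choices. If they have $d$ disagreements there, then $O(n)$ further steps remove $\Omega(d^2/r)$ of them in expectation (Lemma~\ref{lem:meet}).

\subsection{Related Work}
\heading{Sorting by random swaps.}
Scharnow, Tinnefeld, and Wegener~\cite{stw} introduced sorting as a test problem for evolutionary algorithms. Geissmann and Penna~\cite{gp} compared adjacent and arbitrary swaps in a different noise model, using weighted inversions. The model with general range is from~\cite{ggl}. Bierwirth, Doerr, and Lengler~\cite{bdl} study the time needed to sort exactly when the distribution of the swap distance may change during the run. They also count inverted bits between neighboring blocks, as we do in Lemma~\ref{lem:outer}. In their analysis of Shellsort, Du and Wan~\cite{dw} bound a potential through the pairs that a random pass can reach, by averaging over paths of two segments and limiting the reuse of each segment. Lemma~\ref{lem:routing} is a simple instance of this technique.

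\heading{Biased shuffles and exponential potentials.}
For $r=1$ the process is the biased card shuffle. Benjamini, Berger, Hoffman, and Mossel~\cite{bbhm} proved that it mixes in $\Theta(n^2)$ steps, and Labb\'e and Lacoin~\cite{ll} proved cutoff. Gheissari, Lee, and Vigoda~\cite{glv} treat biases that depend on the two cards. Exponentiating the height is G\"artner's discrete Cole--Hopf transform~\cite{gartner}. Exponential height functions were used for mixing times in~\cite{gpr,lp,ll}, and Dembo and Tsai~\cite{dt} developed an approximate transform for weakly asymmetric jumps of small fixed range. Here we need an inequality that holds in every configuration and is uniform in the range.

\heading{Exclusion processes with longer jumps.}
At a fixed threshold our process is an asymmetric exclusion process. Bramson and Mountford~\cite{bm} proved that stationary measures with finitely many misplaced bits exist on $\Z$ for finite range and positive drift. Bramson, Liggett, and Mountford~\cite{blm} extended this to classes of unbounded jumps. These are existence results for a fixed jump law, whereas Theorem~\ref{thm:main} concerns the dependence on $r$ and $p$.

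\section{Analysis of the Stationary Distribution}\label{sec:stationary}
This section proves Theorem~\ref{thm:main} and Corollary~\ref{cor:fixed}. The letters $c$ and $C$ denote positive absolute constants that may change from line to line. The Diaconis--Graham inequalities~\cite{dg} state that
\begin{equation}\label{eq:dg}
 I(A)\le D(A)\le2I(A)
\end{equation}
for every permutation, so we only need to estimate $D$ and $W$.

Fix a threshold $1\le k<n$. \emph{Site} $i\in\Z$ stands for position $k+i$. Set $\eta_i\triangleq1$ if $A_{k+i}>k$ and $\eta_i\triangleq0$ otherwise, and extend the string by zeros to the left of the array and by ones to its right. The sorted string $\eta^0$ has its ones at the sites $i\ge1$. A site is \emph{misplaced} if $\eta_i\ne\eta^0_i$. \emph{Cut} $y$ separates sites $y$ and $y+1$, and its height is
\[
 G(y)\triangleq\#\{i\le y:\eta_i=1\}+\#\{i>y:\eta_i=0\}.
\]
Let $m(y)$ be the smaller of these two counts, and let $M\triangleq m(0)$. We add a subscript $k$ when the threshold varies.

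A \emph{link} is a pair of sites $(i,j)$ with $1\le j-i\le r$. It is \emph{real} if both sites belong to the array, and it \emph{crosses} the cuts $i,\ldots,j-1$. Its type is $\eta_i\eta_j$, and it is \emph{mixed} if its type is $10$ or $01$. Every link of type $10$ is real. Let $\nu(y)$ be the number of real links crossing cut $y$, and let $J(y)$ and $K(y)$ count those of types $10$ and $01$, respectively.

\subsection{Properties of the Height}
The two counts defining $G$ agree at $y=0$, and the first minus the second increases by one with $y$. Hence
\[
 G(y)=|y|+2m(y),\qquad G(y)-G(y-1)=\sigma_y\triangleq2\eta_y-1 .
\]
For $y\le0$ the number $m(y)$ counts the ones left of the cut, and for $y\ge0$ it counts the zeros right of the cut. It is nonincreasing as $y$ moves away from $0$, and it vanishes unless $0<k+y<n$.

\begin{lemma}\label{lem:height}
The following hold.
\begin{itemize}[leftmargin=2.5em,topsep=4pt,itemsep=3pt]
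\item[(i)] $D=2\sum_kM_k$, \ $W=\sum_k\sum_ym_k(y)$, \ and $M^2\le\sum_ym(y)\le n^2$.
\item[(ii)] $\E_\pi J(y)=p\,\E_\pi[J(y)+K(y)]\le p\,\nu(y)\le pr^2$.
\item[(iii)] If $n/8\le k+y\le7n/8$, then $\nu(y)\ge r^2/64$.
\end{itemize}
\end{lemma}
\begin{proof}
Position $i$ is misplaced for exactly $|A_i-i|$ thresholds, and threshold $k$ has $2M_k$ misplaced sites. This gives the formula for $D$. Positions $i<j$ carry the bits $10$ for exactly $(A_i-A_j)_+$ thresholds. The number of inversions of $\eta$ equals $\sum_ym(y)$, because both quantities vanish for $\eta^0$ and both drop by one when an adjacent $10$ is exchanged. The misplaced sites alone form $M^2$ inversions. This proves (i).

The number $m(y)$ increases by one at rate $pK(y)$ and decreases by one at rate $(1-p)J(y)$. Thus $\E_\pi\Lg m(y)=0$ is the identity in (ii). At most $r(r+1)/2\le r^2$ links cross a cut.

For (iii), take the $\lceil r/2\rceil$ array positions nearest to the cut on each side, or all positions on that side if there are fewer. Each side supplies at least $r/8$ positions, and any two from opposite sides form a link.
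\end{proof}

\subsection{Contraction of the Potential}
For now let $0<\lambda\le1/r$. Define
\[
 Z(y)\triangleq e^{\lambda G(y)},\qquad
 V\triangleq\sum_{y\in\Z}\bigl(Z(y)-e^{\lambda|y|}\bigr),\qquad
 v_{ij}\triangleq\sum_{y=i}^{j-1}Z(y).
\]
We call $v_{ij}$ the \emph{weight} of the link $(i,j)$. Let $X$ and $Y$ be the total weights of all links of types $10$ and $01$, real or not. These are finite sums. Values of $Z$ at cuts at most $r$ apart differ by a factor of at most $e$. Since $e^x-1\ge x$, we also have
\begin{equation}\label{eq:Vm}
 V\ge2\lambda\sum_ye^{\lambda|y|}m(y).
\end{equation}

\begin{lemma}\label{lem:routing}
Let $q_i$ be the number of mixed links containing site $i$. Then
\[
 \sum_iq_iZ(i)\le\frac Cr\,(X+Y).
\]
\end{lemma}
\begin{proof}
Call a link \emph{long} if $j-i\ge r/4$ and \emph{short} otherwise. Let $B_{\rm long}$ and $B_{\rm short}$ be the sums of $Z(i)$ over the mixed links $(i,j)$ of each kind. The left side of the lemma is at most $(1+e)(B_{\rm long}+B_{\rm short})$. A long link has $v_{ij}\ge rZ(i)/(4e)$, so $B_{\rm long}\le4e(X+Y)/r$.

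Short links exist only if $r>4$. Given a short mixed link $(i,j)$, there are at least $r/4$ sites $z$ with $r/4\le z-j\le3r/4$. For each of them, $(i,z)$ and $(j,z)$ are long links, and exactly one is mixed. Its left endpoint $a$ satisfies $Z(a)\ge Z(i)/e$. A given long link $(a,z)$ can arise only from the at most $r/2$ short links containing $a$. Therefore $(r/4)B_{\rm short}\le(er/2)B_{\rm long}$.
\end{proof}

\begin{lemma}\label{lem:parts}
There is an absolute constant $C_0\ge4$ such that, whenever $\alpha\triangleq C_0\lambda r\le1$, every string satisfies
\begin{equation}\label{eq:parts}
 (1-\alpha)Y-(1+\alpha)X\le6r^3-\frac{\lambda r^3}{8}\,V.
\end{equation}
\end{lemma}
\begin{proof}
A superscript $0$ refers to the sorted string. We have $X^0=0$ and $Y^0\le er^3$, since its mixed links are the links crossing cut $0$. For any string,
\[
 Y-X=\frac12\sum_{\text{links }(i,j)}(\sigma_j-\sigma_i)v_{ij}.
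\]
The products $\sigma_iv_{ij}$ and $\sigma_jv_{ij}$ agree with their sorted counterparts for all but finitely many links. We may therefore subtract the identity for $\eta^0$ and group the terms by site:
\begin{equation}\label{eq:group}
 Y-X-Y^0=\frac12\sum_i(S_i-S_i^0),\qquad
 S_i\triangleq\sigma_i\sum_{h=1}^r\sum_{u=0}^{h-1}\bigl(Z(i-1-u)-Z(i+u)\bigr).
\end{equation}

Put $\bar Z_i\triangleq(Z(i-1)+Z(i))/2$. Suppose that in $S_i$ we replace $G$ by the linear function that agrees with it at $i-1$ and $i$. This function has slope $\sigma_i$. For either sign of $\sigma_i$ the result is $-\gamma\bar Z_i$, where
\[
 \gamma\triangleq\frac{2}{\cosh(\lambda/2)}\sum_{h=1}^r\sum_{u=0}^{h-1}\sinh\bigl(\lambda(u+\tfrac12)\bigr)
 \ge\frac{\lambda}{\cosh(1/2)}\sum_{h=1}^rh^2\ge\frac{\lambda r^3}{4}.
\]
At the cuts occurring in $S_i$, the linear function differs from $G$ by at most $2q_i$, and both functions are within $r$ of $G(i)$. The replacement thus changes each value of $Z$ by at most $2e\lambda q_iZ(i)$. The sum contains at most $2r^2$ such values, so
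\[
 |S_i+\gamma\bar Z_i|\le4e\lambda r^2q_iZ(i).
\]
The same estimate holds for $\eta^0$, and $\sum_i(\bar Z_i-\bar Z_i^0)=V$. Substitute into~\eqref{eq:group} and apply Lemma~\ref{lem:routing} to both strings. For a suitable $C_0$ we obtain
\[
 Y-X-Y^0\le-\frac{\lambda r^3}{8}V+C_0\lambda r\,(X+Y+Y^0).
\]
The lemma follows because $(1+\alpha)Y^0\le2er^3<6r^3$.
\end{proof}

For the rest of the paper set
\[
 \lambda\triangleq\frac{b}{2C_0r},\qquad\text{so that}\qquad\alpha=\frac b2,\qquad\lambda r\le\frac b8 .
\]

\begin{lemma}[Contraction]\label{lem:drift}
There is a number $\kappa=\Theta(b^2r)$ such that $\Lg V\le\kappa(48/\lambda-V)$. Moreover, the following hold.
\begin{itemize}[leftmargin=2.5em,topsep=4pt,itemsep=3pt]
\item[(i)] $\E_\pi V\le48/\lambda$.
\item[(ii)] For some $t_0=O(n^2/(br))$, every initial array has $\E V\le49/\lambda$ at all times $t\ge t_0$.
\item[(iii)] If $p\le1/12$, then $\E_\pi X\le48pr^3$.
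\end{itemize}
\end{lemma}
\begin{proof}
Exchanging a link of type $01$ raises $G$ by $2$ at the cuts it crosses, and so adds $(e^{2\lambda}-1)v_{ij}$ to $V$. Exchanging a link of type $10$ subtracts $(1-e^{-2\lambda})v_{ij}$. Including the links of type $01$ that are not real can only overestimate the drift. Since
\[
 2(1-p)e^{-2\lambda}\ge(1+b)(1-b/4)\ge1+\alpha,
\]
we get
\begin{equation}\label{eq:raw}
 \Lg V\le\frac{e^{2\lambda}-1}{2}\bigl(2pY-(1+\alpha)X\bigr).
\end{equation}
Now $2p\le1-\alpha$, so~\eqref{eq:parts} gives the drift bound with $\kappa\triangleq(e^{2\lambda}-1)\lambda r^3/16$. Part (i) follows from $\E_\pi\Lg V=0$.

We have $\kappa\le\lambda^2r^3/4\le N$, and every array satisfies $V\le ne^{\lambda n}\le e^{2\lambda n}/\lambda$. Iterating the drift bound shows that at time $t$
\[
 \E V\le\frac{48+e^{2\lambda n-\kappa t/N}}{\lambda}.
\]
This proves (ii) with $t_0\triangleq\lceil2\lambda nN/\kappa\rceil$.

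For (iii), averaging~\eqref{eq:raw} gives $\E_\pi X\le2p\,\E_\pi Y$. Since $\alpha\le1/2$, inequality~\eqref{eq:parts} gives $Y\le3X+12r^3$. Hence $\E_\pi X\le6p\,\E_\pi X+24pr^3$, and $6p\le1/2$.
\end{proof}

\subsection{Upper Bounds for Rare Errors}
Put $w\triangleq\lceil r/2\rceil$ and
\[
 \mu(y)\triangleq\frac{pr^2}{1+\sqrt p\,r+|y|}.
\]
We will show that $\mu$ bounds the mean of $m$ near the threshold. First we control the misplaced sites beyond distance $w$.

\begin{lemma}\label{lem:outer}
Let $p\le1/12$ and $F\triangleq\max\{m(-w),m(w)\}$. Every string satisfies
\[
 F\le\frac{CX}{r^2},\qquad\sum_{|y|\ge w}m(y)\le\frac{CX}{r}.
\]
\end{lemma}
\begin{proof}
Here $\lambda=\Theta(1/r)$. Suppose first that $X\ge w^3/64$. Inequality~\eqref{eq:parts} gives $\lambda r^3V\le48r^3+12X\le CX$, so $\sum_ym(y)\le CX/r$ by~\eqref{eq:Vm}. Monotonicity of $m$ gives $wF\le\sum_ym(y)$, and both claims follow.

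Now suppose $X<w^3/64$. Divide the sites into blocks $\{tw+1,\ldots,(t+1)w\}$, $t\in\Z$. Any two sites in consecutive blocks form a link, and the weight of a link is at least its length. If a block has $a$ ones and the next block has $z$ zeros, the resulting links of type $10$ have total length at least $az(a+z)/2$. Thus $a$ and $z$ cannot both be at least $w/4$. By induction, a block with at least $w/4$ ones is followed only by blocks with fewer than $w/4$ zeros. On at least one side of cut $0$, every block therefore has fewer than $w/4$ misplaced sites. By the symmetry $\eta_i\mapsto1-\eta_{1-i}$ we may assume that it is the left side.

A one at a site $i\le-w$ then has at least $w/2$ zeros in the next block. Its links to these zeros have total length at least $w^2/8$. This gives $m(-w)\le8X/w^2$. Their total weight is at least
\[
 \frac{w^2}{8}\cdot\frac{Z(i)}{e}\ge\frac{w^2\lambda|i|}{8e},
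\]
while this one contributes at most $|i|$ to $\sum_{y\le-w}m(y)$. Hence that sum is at most $8eX/(\lambda w^2)\le CX/r$.

We also obtain $M<m(-w)+w/4<w/2$. So every block on the right side has at least $w/2$ ones, and the same count applies to the zeros at sites $j>w$.
\end{proof}

\begin{lemma}\label{lem:upper}
If $p\le1/12$, then $\E_\pi m(y)\le C\mu(y)$ for $|y|\le w$, and $\sum_{|y|\ge w}\E_\pi m(y)\le Cpr^2$.
\end{lemma}
\begin{proof}
Lemmas~\ref{lem:outer} and~\ref{lem:drift}(iii) give the second claim. They also give $\E_\pi F\le Cpr$, which is $O(\mu(y))$ for $|y|\le w$.

Let $-w\le y\le0$; the other side is symmetric. Put $u\triangleq(m(y)-F)_+$. If $u>0$, the sites in $(-w,y]$ contain at least $u$ ones, and the sites in $(y,w]$ contain at least $u+|y|$ zeros. Each of these ones is linked to each of these zeros, so
\[
 u(u+|y|)\le J(y).
\]
Recall that $\E_\pi J(y)\le pr^2$. Jensen's inequality gives $\E_\pi u\le\sqrt p\,r$. Since $u$ is an integer, we also have $(1+|y|)\E_\pi u\le pr^2$. Together these yield $\E_\pi u\le2\mu(y)$. Finally, $m(y)\le u+F$.
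\end{proof}

\subsection{Lower Bounds and Total Disorder}
Call a threshold \emph{central} if $n/4\le k\le3n/4$. There are at least $n/3$ central thresholds.

\begin{lemma}\label{lem:lower}
For every $0<p<1/2$ and every central threshold, the following hold.
\begin{itemize}[leftmargin=2.5em,topsep=4pt,itemsep=3pt]
\item[(i)] $\E_\pi m(y)\ge c\,\mu(y)$ for $|y|\le r/256$.
\item[(ii)] If $\ell\ge32r$, then $\E_\pi M\ge\ell/64$.
\end{itemize}
\end{lemma}
\begin{proof}
For (i), fix $y$, omit it from the notation, and put $a\triangleq\lceil\sqrt p\,r/512\rceil$. A crossing link that is not of type $01$ contains one of the sites counted by $G$. Thus $K\ge\nu-rG$. If $m<a$, then $G=|y|+2m\le r/128$, and Lemma~\ref{lem:height}(iii) gives $K\ge r^2/128$. In every string, $J\le m(m+|y|)$. Applying stationarity to the function $\min\{m,a\}$, we obtain
\[
 \frac{pr^2}{128}\,\pi(m<a)\le p\,\E_\pi[K\mathbf 1_{m<a}]
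 =(1-p)\,\E_\pi[J\mathbf 1_{m\le a}]\le(a+|y|)\,\E_\pi m .
\]
If $\pi(m<a)\ge1/2$, this proves (i). Otherwise $\E_\pi m\ge a/2\ge\sqrt p\,r/1024\ge\mu(y)/1024$.

For (ii), let $g(y)\triangleq\E_\pi G(y)$, and write $\Delta f(y)\triangleq\sum_{h=1}^r\bigl(f(y+h)-2f(y)+f(y-h)\bigr)$. If $|y|\le\ell/8-r$, all links crossing $y$ are real. Summing $\sigma_j-\sigma_i$ over them gives $\Delta G(y)=2(K(y)-J(y))$. By Lemma~\ref{lem:height}(ii),
\[
 \Delta g(y)=2b\,\E_\pi[J(y)+K(y)]\le2br^2 .
\]
On the other hand, $\Delta(4y^2/\ell)\ge8r^3/(3\ell)>2br^2$. The function $f(y)\triangleq g(y)-4y^2/\ell$ therefore has $\Delta f<0$ at these cuts. Its minimum over the integers $|y|\le\ell/8$ must be attained at some $y_*$ with $|y_*|>\ell/8-r$. Since $g(y)\ge|y|$,
\[
 2\,\E_\pi M=f(0)\ge f(y_*)\ge\frac\ell8-r-\frac{\ell}{16}\ge\frac{\ell}{32}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
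The ratio $r/(1+\sqrt p\,r)$ is at least $1/2$ and is $\Theta(\min\{r,p^{-1/2}\})$. Hence $\mu(0)=\Theta(r\min\{\sqrt p,pr\})$. For $r/256\le x\le r$, comparison with an integral gives
\[
 \sum_{|y|\le x}\mu(y)=\Theta\Bigl(pr^2\log\Bigl(1+\frac{r}{1+\sqrt p\,r}\Bigr)\Bigr)
 =\Theta\bigl(pr^2\log(2\min\{r,1/p\})\bigr).
\]
In each case below we sum over thresholds using Lemma~\ref{lem:height}(i).

If $p\le1/12$, then $\ell=\Theta(r)$, and Lemma~\ref{lem:upper} gives both upper bounds. If $p>1/12$, the claimed orders are $n\ell$ and $n\ell^2$. Inequality~\eqref{eq:Vm} and Lemma~\ref{lem:drift}(i) give
\[
 (\E_\pi M)^2\le\E_\pi\sum_ym(y)\le\min\{n^2,\,24/\lambda^2\}=O(\ell^2),
\]
which proves the upper bounds in this case.

If $\ell<32r$, both lower bounds follow from Lemma~\ref{lem:lower}(i). Otherwise $b\le1/32$, so the claimed orders are again $n\ell$ and $n\ell^2$. They follow from Lemma~\ref{lem:lower}(ii) and $\E_\pi\sum_ym(y)\ge(\E_\pi M)^2$. The estimate for $I$ follows from~\eqref{eq:dg}.
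\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:fixed}]
Only the last assertion remains. If key $a$ lies at least $x\ge1$ positions left of its place, then $m_{a-1}(1-x)\ge1$. If it lies at least $x$ positions to the right, then $m_a(x-1)\ge1$. By~\eqref{eq:Vm} and Lemma~\ref{lem:drift}(i), the probability that some key does either is at most $48n\lambda^{-2}e^{-\lambda(x-1)}$. This is at most $1/n$ for a suitable $x=O(r\log n)$.
\end{proof}

\section{Convergence to the Stationary Distribution}\label{sec:time}
In this section $p$ is fixed, and all constants may depend on it. In particular $\lambda=\Theta(1/r)$. We assume that $n$ is large.

\heading{Coupling.}
We run two arrays $A$ and $A'$ with the same pairs and the same comparison errors. At each threshold this is a form of the basic coupling of exclusion processes~\cite{liggett}. Place a positive \emph{token} at each site with $\eta_i>\eta_i'$, and a negative token at each site with $\eta_i<\eta_i'$. Both signs occur the same number $d$ of times, and
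\begin{equation}\label{eq:tokens}
 |m(y)-m'(y)|\le d,\qquad\sum_i|A_i-A_i'|=2\sum_kd_k .
\end{equation}

\heading{Motion of the tokens.}
Tokens are never created. If the selected link holds two tokens of opposite signs, both vanish. If it holds two of the same sign, we let them trade places on an extra fair coin. If it holds just one token, that token ends at the right endpoint with probability $1-p$ when the other site holds a zero, and with probability $p$ when the other site holds a one. Thus a token on the selected link either vanishes or moves to the other endpoint with probability at least $p$.

\begin{lemma}\label{lem:meet}
For each integer $R\ge1$ there is $0<c_R\le1$ with the following property. If the sites $|i|\le Rr$ hold at least $a$ tokens of each sign, then the next $(4R+1)n$ steps decrease $d$ by at least $c_Ra^2/r$ in expectation.
\end{lemma}
\begin{proof}
Choose $a$ tokens of each sign in this interval, and let $x$ be the expected decrease. Consider a chosen positive token $\xi$ and a chosen negative token $\zeta$. Divide the steps into $4R+1$ rounds of length $n$.

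Suppose the tokens begin a round more than $r$ apart. Call the round \emph{good} if exactly one selected link touches them, and it moves $\xi$ at least $r/2$ sites toward $\zeta$. If they begin within distance $r$, call the round good if no selected link touches them. A round is also good if either token has vanished by its end.

A step touches one of the two tokens with probability at most $4r/N\le8/n$. While they are more than $r$ apart, a step makes the desired move or removes $\xi$ with probability at least $p(r/2)/N\ge p/(2n)$. Summing over the $n$ possible times of this move, we see that each round is good with conditional probability at least
\[
 \frac p2\Bigl(1-\frac8n\Bigr)^n\ge\frac p2\,e^{-16}\qquad(n\ge16).
\]
So all rounds are good with probability at least a constant $c'=c'(p,R)>0$. In that event, either one of the two tokens vanishes, or they are within distance $r$ throughout the last round.

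Now sum over the $a^2$ chosen pairs. The expected number of pairs that lose a token is at most $2ax$. Before each step of the last round, the expected number of links holding opposite tokens is therefore at least $c'a^2-2ax$. Each such link is selected with probability $1/N\ge1/(rn)$, and its selection lowers $d$ by one. Hence $x\ge(c'a^2-2ax)/r$, that is, $x\ge c'a^2/(r+2a)$. The lemma follows because $2a\le2Rr+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:time}(i)]
Start $A$ anywhere, and draw the initial $A'$ from $\pi$.

\heading{Upper bound.}
After $t_0=O(n^2/r)$ steps, Lemma~\ref{lem:drift} gives $\E V\le Cr$ for both copies and every threshold. By~\eqref{eq:Vm} and the monotonicity of $m$, at all later times we have $\E M\le Cr$ and, for every integer $R\ge1$,
\begin{equation}\label{eq:tail}
 \E\bigl[m(-Rr)+m(Rr)\bigr]\le Cre^{-cR},\qquad
 \E\sum_{|y|>Rr}m(y)\le Cr^2e^{-cR}.
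\end{equation}
Every token occupies a site that is misplaced in one copy. Thus $\E d\le Cr$, and the number $d_{\rm far}$ of tokens at sites $|i|>Rr$ has mean at most $Cre^{-cR}$.

Given $\delta>0$, choose $R$ so that $\E d_{\rm far}\le\delta r/2$. Apply Lemma~\ref{lem:meet} with $a=(d-d_{\rm far})_+$. By Jensen's inequality, whenever $\E d\ge\delta r$, the next $(4R+1)n$ steps lower $\E d$ by at least $c_R\delta^2r/4$. Hence, at some time $t_0+O_\delta(n)=O_\delta(n^2/r)$, every threshold has $\E d\le\delta r$.

Both $|D(A)-D(A')|$ and $|I(A)-I(A')|$ are at most $\sum_i|A_i-A'_i|$. For $D$ this is the triangle inequality. For $I$, apply~\eqref{eq:dg} to the permutation $A'_i\mapsto A_i$, whose inversions are the pairs of positions that the two arrays order differently. By~\eqref{eq:tokens}, both differences have mean at most $2\delta rn$. By~\eqref{eq:tokens} and~\eqref{eq:tail}, for any integer $R'\ge1$,
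\[
 \E|W(A)-W(A')|\le\bigl(3R'\delta+Ce^{-cR'}\bigr)nr^2 .
\]
Choose $R'$ large and then $\delta$ small. By Corollary~\ref{cor:fixed}, all three differences are then less than $\varepsilon$ times the corresponding stationary means.

\heading{Lower bound.}
Let $\rho$ be the reversed array. We claim that
\begin{equation}\label{eq:deficit}
 \E_\pi f\le(1-c)f(\rho)\qquad\text{for }f\in\{D,I,W\}.
\end{equation}
Consider $D$ first. If $r/n$ is below a small constant, the claim follows from Corollary~\ref{cor:fixed}. Otherwise take a central threshold. By Lemma~\ref{lem:height}, on average at least $\nu(0)/2\ge r^2/128$ real links crossing cut $0$ are not of type $10$. Each contains one of the $n-2M$ correctly placed array sites, so $\E_\pi M\le n/2-r/256$. Every array has $M_k\le\min\{k,n-k\}$, with equality for $\rho$. The thresholds with $|k-n/2|\le r/512$ now give $D(\rho)-\E_\pi D=\Omega(r^2)=\Omega(n^2)$.

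Next put $A^*_i\triangleq n+1-A_i$. The triangle inequality gives $D(A^*)\ge D(\rho)-D(A)$, so $\E_\pi D(A^*)=\Omega(n^2)$. Also, by~\eqref{eq:dg} and Lemma~\ref{lem:height}(i),
\[
 I(\rho)-I(A)=I(A^*)\ge\frac{D(A^*)}{2},\qquad
 W(\rho)-W(A)=W(A^*)\ge\frac{D(A^*)^2}{4n}.
\]
This proves~\eqref{eq:deficit}.

One step changes $D$ and $I$ by at most $2r$, and $W$ by at most $nr$. In each case the change is $O(rf(\rho)/n^2)$. Starting from $\rho$, it therefore takes $\Omega(n^2/r)$ steps to bring $f$ below $(1-c/2)f(\rho)$. By~\eqref{eq:deficit}, this is a lower bound on $T_f(\varepsilon)$ for $\varepsilon\le c/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:time}(ii)]
Starting from $\rho$, we have $D\ge n^2/4$ during the first $n^2/(10r)$ steps. Under $\pi$ this event has probability $O(r/n)$. This gives the lower bound whenever $r=o(n)$.

For the upper bound, run all initial strings with the same random choices. Any two strings at threshold $k$ are connected by at most $n$ exchanges of a zero and a one. Two arrays agree once they agree at all $n-1$ thresholds. It therefore suffices to start with $d=1$ and show that $\E d\le1/(4n^2)$ after the claimed number of steps.

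\heading{Drift of the two tokens.}
Let $\phi(i)\triangleq e^{\lambda|i|}$, and consider a token at a site $i$ with $|i|>r$. Suppose the other sites within distance $r$ are correctly placed in both copies. For each $h\le r$, the token moves $h$ sites toward cut $0$ at rate $1-p$, and $h$ sites away at rate at most $p$. As $\lambda r\le b/8$, the drift of $\phi$ is at most
\[
 \phi(i)\sum_{h=1}^r\bigl((1-p)(e^{-\lambda h}-1)+p(e^{\lambda h}-1)\bigr)
 \le\phi(i)\sum_{h=1}^r(\lambda^2h^2-b\lambda h)\le-cr\phi(i).
\]
Each site $z$ within distance $r$ that is misplaced in either copy adds at most $C\phi(z)$ to this bound. If $|i|\le r$, then $\phi(i)\le e$ and the drift is at most $Cr$.

A misplaced site $z$ with $|z|>r$ is counted by $m(y)$ at $r$ cuts within distance $r$ of $z$. By~\eqref{eq:Vm}, the sum of $\phi(z)$ over the misplaced sites of $\eta$ is thus at most $C(r+V)$. Let $\Phi$ be the sum of $\phi$ over the two tokens, with $\Phi=0$ after they vanish. We have shown that
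\[
 \Lg\Phi\le-cr\Phi+C(r+V+V').
\]
Lemma~\ref{lem:drift} gives $\Lg V\le-crV+Cr^2$. For a large enough constant $\beta$, the function $\Psi\triangleq\Phi+\beta(V+V')/r$ then satisfies $\Lg\Psi\le-cr\Psi+Cr$. Consequently there is a constant $C_1\ge1$ such that
\[
 \E\Psi_t\le e^{-ct/n}\Psi_0+C_1 .
\]
Since $\Psi_0\le Ce^{2\lambda n}$, we have $\E\Psi\le2C_1$ at some time $t_1=O(n^2/r)$.

\heading{Coalescence.}
We combine this drift with Lemma~\ref{lem:meet} through a weighted distance, as in the proof of Harris' theorem by Hairer and Mattingly~\cite{hm}. Choose a constant integer $R$ with $e^{\lambda Rr}\ge4C_1$. Choose $s=O(n)$ with $s\ge(4R+1)n$ and $e^{-cs/n}\le1/2$. Put
\[
 \theta\triangleq\frac{c_R}{6C_1r},\qquad U\triangleq d\,(1+\theta\Psi).
\]
Start from any state with $d=1$. If $\Psi_0\ge4C_1$, then
\[
 \E U_s\le1+\tfrac34\theta\Psi_0\le\Bigl(1-\frac{\theta}{1+4\theta}\Bigr)U_0\le\Bigl(1-\frac\theta2\Bigr)U_0 .
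\]
If $\Psi_0<4C_1$, both tokens lie at sites $|i|\le Rr$, and Lemma~\ref{lem:meet} gives
\[
 \E U_s\le1-\frac{c_R}{r}+3\theta C_1=1-\frac{c_R}{2r}\le\Bigl(1-\frac\theta2\Bigr)U_0 .
\]
Once $d=0$, it stays $0$. At time $t_1+js$ we therefore have $\E d\le\E U\le2(1-\theta/2)^j$. Taking $j=O(r\log n)$ makes this at most $1/(4n^2)$, after $O(n^2/r+nr\log n)$ steps in total.
\end{proof}

\section*{Declaration of AI use}
A language model found the proofs and wrote this paper. The arguments have not been independently verified.

\end{document}
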